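\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\newtheorem{examples}[remark]{Examples}
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{lemma}[remark]{Lemma}
\renewcommand{\labelenumi}{\upshape\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
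\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fp}{\circledast}
\newcommand{\bt}{\otimes_{\mathfrak{b}}}
\newcommand{\ct}{\otimes_{\mathfrak{c}}}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Amp}{Amp}

\title{A monoidal fiber product of $C^{*}$-algebras\\ and commutative quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Timmermann's spatial fiber product of $C^{*}$-algebras, the target of
  the comultiplication of a quantum groupoid, is not associative, is not
  unital and does not commute with infinite products. We show that its
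  restriction to separable $C^{*}$-algebras and Sauvageot's fiber product
  of von Neumann algebras are two cases of a single product that has all
  three properties, over arbitrary separable bases. We prove that no
  associative fiber product can extend the minimal tensor product, and
  that the commutative coalgebras for the new product which have Haar
  weights and satisfy the usual density conditions are nevertheless
  locally compact groupoids.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background}
The comultiplication of a quantum groupoid takes values in a fiber product
of the total algebra with itself over the base algebra. For von Neumann
algebras this is Sauvageot's product \cite{sauvageot}. It is associative,
and it underlies the theory of measured quantum groupoids
\cite{enock-vallin,lesieur}.

For $C^{*}$-algebras over a base that need not be central, Timmermann
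\cite{T} constructed a spatial fiber product $A \ast B$ and used it to
define Hopf $C^{*}$-bimodules \cite{T2}. He also showed that this product
fails to be associative, unital, or compatible with infinite products
\cite[\S 3.5]{T}. Thus the two iterates of a comultiplication land in
different algebras and can be compared only as operators on a Hilbert
space. Takeuchi's product of rings \cite{takeuchi} is not associative
either, and there one settles for a lax monoidal structure
\cite{day-street}.

The spatial fiber product has a second peculiarity. Over the trivial base
it can be larger than the minimal tensor product, and $C([0,1]) \ast
C([0,1])$ contains discontinuous functions \cite[\S 5]{T}. It is therefore
not clear that a commutative quantum groupoid in this framework is a
topological groupoid at all.

\paragraph{Overview}
We treat three problems.

The first is to find an associative fiber product. Call a concrete
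$C^{*}$-algebra \emph{Polish} if its unit ball is strictly closed in the
multiplier algebra of some separable $C^{*}$-algebra. This class contains
the separable $C^{*}$-algebras, their multiplier algebras, and the von
Neumann algebras on separable Hilbert spaces. We define a product $A \fp B$
of Polish $C^{*}$-algebras by a formula that involves no topology and no
choice, and prove the following (Theorems \ref{thm:main} and
\ref{thm:comparison}, Corollary \ref{cor:monoidal}).
\begin{itemize}
\item $A \fp B$ is a Polish $C^{*}$-algebra. The product is functorial and
  associative, and it commutes with countable products and intersections.
\item Over a unital base, the Polish $C^{*}$-algebras form a monoidal
  category. Over a non-unital base, the same holds for those which satisfy
  a saturation condition.
\item $A \fp B$ is Timmermann's product if $A$ and $B$ are separable, and
  Sauvageot's product if they are von Neumann algebras.
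\end{itemize}
In particular, the separable Hopf $C^{*}$-bimodules of \cite{T2} are,
without any change, the separable coalgebras for an associative product.

The second problem is whether a better product exists, one that reduces to
the minimal tensor product over the trivial base. The answer is no. Such a
product cannot be associative if the product with the base algebra is the
centralizer of the base, as it is for the products of Takeuchi and
Sauvageot (Theorem \ref{thm:nogo}).

The third problem is to identify the commutative objects. We show that if
$C_{0}(G)$ is a coalgebra with Haar weights that satisfies the density
conditions of Kustermans and Vaes \cite{kv}, then $G$, with its given
topology, is a locally compact groupoid (Theorem \ref{thm:groupoid}). Joint
continuity of the multiplication and the existence of units and inverses
are all conclusions. A duality theory for noncommutative coalgebras is not
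attempted here.

Several ingredients have precedents. Algebras with a second topology on
the unit ball go back to Saks spaces \cite{cooper}, and $C^{*}$-algebras
with a Polish unit ball were used by Lupini \cite{lupini} in $K$-homology.
Lemma \ref{lem:subseries} is a case of a theorem of Diestel and Faires
\cite{diestel-faires}. Blanchard \cite{blanchard} found that the minimal
tensor product over $C(X)$ is not associative in general, and our
obstruction uses Wassermann's non-exact sequence \cite{wassermann}. Theorem
\ref{thm:groupoid} is in the line of the theorems of Ellis \cite{ellis} and
of Baaj and Skandalis \cite{baaj-skandalis} for groups. Over the trivial
base, separately continuous products and a compact quantum Ellis theorem
are due to Daws \cite{daws} and to Das and Mrozinski \cite{das}. Enock
\cite{enock} showed that a commutative measured quantum groupoid comes from
a locally compact groupoid; there the topology is constructed, whereas here
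it is prescribed.

\paragraph{Plan}
Section \ref{sec:polish} introduces Polish $C^{*}$-algebras and their
amplifications, and contains the analytic part of the construction.

Section \ref{sec:product} defines the fiber product, establishes its
categorical properties, and ends with the obstruction to a minimal product.

Section \ref{sec:comparison} compares the product with those of Timmermann
and Sauvageot.

Section \ref{sec:commutative} treats commutative coalgebras.

\paragraph{Preliminaries and notation}
All Hilbert spaces are separable. We write $[Y]$ for the closed linear span
of $Y$ and $\otimes$ for the minimal tensor product of $C^{*}$-algebras.
For Hilbert $C^{*}$-modules, see \cite{lance}. We use the following notions
and facts from \cite[\S\S 2--3]{T}.

A \emph{$C^{*}$-base} $\fb=(\fK,\fB,\fB^{\dag})$ is a Hilbert space with
two commuting nondegenerate $C^{*}$-algebras on it, and
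$\fb^{\dag}=(\fK,\fB^{\dag},\fB)$. Further bases $\fa,\fc,\fd$ have
algebras $\fA,\fA^{\dag}$ and so on. The trivial base is $(\C,\C,\C)$. A
\emph{$C^{*}$-$\fb$-module} $H_{\beta}$ is a Hilbert space $H$ with a
closed subspace $\beta \subseteq \cL(\fK,H)$ such that $[\beta\fK]=H$,
$[\beta\fB]=\beta$ and $[\beta^{*}\beta]=\fB$. \emph{Throughout, the
algebras of all bases and all such spaces $\beta$ are separable.} The
formula $\rho_{\beta}(b)\xi=\xi b$, for $\xi\in\beta$, defines a faithful
nondegenerate representation $\rho_{\beta}$ of $\fB^{\dag}$ on $H$. A
\emph{morphism} $H_{\beta} \to L_{\lambda}$ is an operator $S$ with $S\beta
\subseteq \lambda$ and $S^{*}\lambda \subseteq \beta$. The endomorphisms
form the algebra $\cL(H_{\beta})$, which is the algebra of adjointable
operators on the Hilbert $\fB$-module $\beta$. A
\emph{$C^{*}$-$(\fa^{\dag},\fb)$-module} ${}_{\alpha}H_{\beta}$ consists of
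a $C^{*}$-$\fa^{\dag}$-module $H_{\alpha}$ and a $C^{*}$-$\fb$-module
$H_{\beta}$ with $[\rho_{\alpha}(\fA)\beta]=\beta$ and
$[\rho_{\beta}(\fB^{\dag})\alpha]=\alpha$.

Let also ${}_{\gamma}K_{\delta}$ be a $C^{*}$-$(\fb^{\dag},\fc)$-module.
The \emph{relative tensor product} $H \bt K$ comes with operators
$\ket{\xi}{1} \colon K \to H \bt K$ for $\xi \in \beta$ and $\ket{\eta}{2}
\colon H \to H \bt K$ for $\eta \in \gamma$, with adjoints $\bra{\xi}{1}$
and $\bra{\eta}{2}$. The ranges of either family span a dense subspace,
$\ket{\xi}{1}\eta=\ket{\eta}{2}\xi$, and
\begin{align} \label{eq:kets}
  \begin{aligned}
    \bra{\xi}{1}\ket{\xi'}{1} &= \rho_{\gamma}(\xi^{*}\xi'), &
    \ket{\xi}{1}\rho_{\gamma}(b) &= \ket{\xi b}{1} && (b \in \fB), \\
    \bra{\eta}{2}\ket{\eta'}{2} &= \rho_{\beta}(\eta^{*}\eta'), &
    \ket{\eta}{2}\rho_{\beta}(b) &= \ket{\eta b}{2} && (b \in \fB^{\dag}).
  \end{aligned}
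\end{align}
It is a $C^{*}$-$(\fa^{\dag},\fc)$-module for $\alpha \lt
\gamma=[\ket{\gamma}{2}\alpha]$ and $\beta \rt
\delta=[\ket{\beta}{1}\delta]$, and for $a \in \fA$, $c \in \fC^{\dag}$,
\begin{align} \label{eq:outer}
  \begin{aligned}
    \rho_{\alpha\lt\gamma}(a)\ket{\xi}{1} &= \ket{\rho_{\alpha}(a)\xi}{1}, &
    \rho_{\alpha\lt\gamma}(a)\ket{\eta}{2} &= \ket{\eta}{2}\rho_{\alpha}(a), \\
    \rho_{\beta\rt\delta}(c)\ket{\xi}{1} &= \ket{\xi}{1}\rho_{\delta}(c), &
    \rho_{\beta\rt\delta}(c)\ket{\eta}{2} &= \ket{\rho_{\delta}(c)\eta}{2}.
  \end{aligned}
\end{align}
Morphisms $S,S'$ have a tensor product with $(S \bt
S')\ket{\xi}{1}=\ket{S\xi}{1}S'$ and $(S \bt
S')\ket{\eta}{2}=\ket{S'\eta}{2}S$. Bases, modules and morphisms form a
bicategory with identities ${}_{\fB^{\dag}}\fK_{\fB}$. Its associator $a
\colon (H \bt K) \ct L \to H \bt (K \ct L)$ and its unitors $r \colon H \bt
\fK \to H$ and $l \colon \fK \bt K \to K$ satisfy
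\begin{align} \label{eq:coherence}
  a\ket{\theta}{2}\ket{\xi}{1}=\ket{\xi}{1}\ket{\theta}{2}, \quad
  r\ket{\xi}{1}=\xi, \quad r\ket{b}{2}=\rho_{\beta}(b), \quad
  l\ket{\eta}{2}=\eta, \quad l\ket{b}{1}=\rho_{\gamma}(b).
\end{align}

A \emph{$C^{*}$-$(\fa^{\dag},\fb)$-algebra} $\cA=A^{\alpha,\beta}_{H}$ is a
$C^{*}$-algebra $A$ on a module ${}_{\alpha}H_{\beta}$ such that
$\rho_{\alpha}(\fA)A+\rho_{\beta}(\fB^{\dag})A \subseteq A$. A
\emph{morphism} $A^{\alpha,\beta}_{H} \to C^{\kappa,\lambda}_{L}$ is a
$*$-homomorphism $\pi \colon A \to C$ with $\kappa=[\cL^{\pi}\alpha]$ and
$\lambda=[\cL^{\pi}\beta]$. Here $\cL^{\pi}$ is the space of morphisms $S
\colon {}_{\alpha}H_{\beta} \to {}_{\kappa}L_{\lambda}$ such that
$Sx=\pi(x)S$ for all $x \in A$.

If $I \subseteq \cL(H,K)$ and $[IH]=K$, there is a unique normal unital
$*$-homomorphism $\rho_{I} \colon (I^{*}I)' \to \cL(K)$ with
$\rho_{I}(x)S=Sx$ for all $S \in I$. Finally, the \emph{spatial fiber
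product} is
\begin{align*}
  A \ast B=\Ind_{\ket{\gamma}{2}}(A) \cap \Ind_{\ket{\beta}{1}}(B),
  \quad\text{where } \Ind_{I}(A)=\{T \mid TI+T^{*}I \subseteq [IA]\}.
\end{align*}

\section{Polish $C^{*}$-algebras and their amplifications}
\label{sec:polish}

\subsection{Motivation}

Consider the trivial base. After a choice of basis in $K$, an operator on
$H \otimes K$ is a matrix $(T_{ij})$ of operators on $H$. One half of the
definition of $A \ast B$ asks that the entries lie in $A$ and that the
series $\sum_{i}T_{ij}^{*}T_{ij}$ and $\sum_{j}T_{ij}T_{ij}^{*}$ converge
in norm. For von Neumann algebras one asks only for strong convergence.

In $A \ast (B \ast C)$, norm convergence is required of series in $B \ast
C$. But for unital $B$ and $C$, this algebra is an intersection of two
multiplier algebras, and the natural convergence in it is strict
convergence. This suggests two steps.
\begin{itemize}
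\item[(A)] Let every algebra use its own notion of convergence, which may
  lie anywhere between norm and strong-$*$ convergence.
\item[(B)] Show that this notion need not be recorded as extra data,
  because the convergent series can be recognized from the algebra itself.
\end{itemize}

\subsection{Polish $C^{*}$-algebras}

Let $X \subseteq \cL(L,H)$. We say that a bounded sequence $(T_{n})_{n}$ in
$\cL(H)$ \emph{$X$-converges} to $T \in \cL(H)$ if
$\|(T_{n}-T)x\|+\|(T_{n}-T)^{*}x\| \to 0$ for all $x \in X$. This is
convergence in the $X$-strong-$*$ topology of \cite[\S 3.3]{T}.

\begin{definition}
  A \emph{gauge} for a $C^{*}$-algebra $A \subseteq \cL(H)$ is a separable
  closed subspace $X \subseteq \cL(L,H)$, for some Hilbert space $L$, such
  that $[XL]=H$, $AX \subseteq X$, and $A$ contains the limit of each of
  its bounded $X$-convergent sequences. We call $A$ \emph{Polish} if it has
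  a gauge.
\end{definition}

The $C^{*}$-algebra $D$ generated by $XX^{*}$ is separable and
nondegenerate, $A \subseteq M(D)$, and $X$-convergence is strict
convergence in $M(D)$. So this is the definition given in the
introduction, and the unit ball of $A$ is a Polish space.

\begin{examples} \label{ex:polish}
  \begin{enumerate}
  \item A separable $C^{*}$-algebra $A \subseteq \cL(H)$ has the gauge
    $A+\C 1$.
  \item A von Neumann algebra on $H$ has the gauge $\cL(\C,H)$.
  \item If $A \subseteq \cL(H)$ is separable and nondegenerate, then $M(A)$
    has the gauge $A$.
  \item Let $A_{n} \subseteq \cL(H_{n})$ have gauges $X_{n} \subseteq
    \cL(L_{n},H_{n})$ for $n \in \N$. The closed span of the $X_{n}$ in
    $\cL(\bigoplus_{n}L_{n},\bigoplus_{n}H_{n})$ is a gauge for
    $\prod_{n}A_{n}$. If $H_{n}=H$ for all $n$, their closed span in
    $\cL(\bigoplus_{n}L_{n},H)$ is a gauge for $\bigcap_{n}A_{n}$.
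  \end{enumerate}
\end{examples}

\begin{lemma} \label{lem:invariant}
  Let $A \subseteq \cL(H)$ be Polish and let $P \subseteq \cL(H)$ be a
  separable $C^{*}$-algebra with $PA \subseteq A$. Then $A$ has a gauge $X$
  with $PX \subseteq X$.
\end{lemma}
\begin{proof}
  Choose a gauge $X_{0}$ and put $X=[X_{0}+PX_{0}]$. Then $PX \subseteq X$,
  and $AX \subseteq X_{0}$ because $AP \subseteq A$. Moreover,
  $X$-convergence implies $X_{0}$-convergence.
\end{proof}

Step (B) rests on the next lemma.

\begin{lemma} \label{lem:subseries}
  Let $X \subseteq \cL(L,H)$ be separable and let $(a_{n})_{n}$ be positive
  operators on $H$ with bounded partial sums. For $S \subseteq \N$, let
  $a_{S}$ be the strong sum $\sum_{n\in S}a_{n}$. If $a_{S}X \subseteq X$
  for all $S$, then $\lim_{m}\|x^{*}(\sum_{n>m}a_{n})x\|=0$ for each $x \in
  X$.
\end{lemma}
\begin{proof}
  Suppose not. The norms decrease with $m$, so they all exceed some
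  $\epsilon>0$. Hence there are infinitely many disjoint finite sets $F
  \subseteq \N$ with $\|x^{*}a_{F}x\|>\epsilon$. Index them as $(F_{q})_{q
  \in \mathbb{Q}}$ and put $S(t)=\bigcup_{q<t}F_{q}$ for $t \in
  \mathbb{R}$. If $t<q<t'$, then $a_{S(t')}-a_{S(t)} \geq a_{F_{q}}$ and
  therefore
  \begin{align*}
    \|x\|\,\|a_{S(t')}x-a_{S(t)}x\| \geq \|x^{*}a_{F_{q}}x\|>\epsilon.
  \end{align*}
  So $(a_{S(t)}x)_{t \in \mathbb{R}}$ is an uncountable uniformly separated
  family in $X$, a contradiction.
\end{proof}

\subsection{Amplification along a link}

A \emph{link} from $H$ to $K$ is a separable closed subspace $I \subseteq
\cL(H,K)$ such that $[IH]=K$, $[I^{*}K]=H$ and $II^{*}I \subseteq I$. It is
a Hilbert $C^{*}$-module over $[I^{*}I]$, so $[II^{*}I]=I$. Its adjointable
operators form the $C^{*}$-algebra
\begin{align*}
  \cL_{I}:=\{y \in \cL(K) \mid yI+y^{*}I \subseteq I\}.
\end{align*}

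\begin{definition} \label{def:amp}
  The \emph{amplification} of a $C^{*}$-algebra $A \subseteq \cL(H)$ along
  a link $I$ from $H$ to $K$ is the set
  \begin{align*}
    \Amp_{I}(A):=\{T \in \cL(K) \mid I^{*}TI \subseteq A,\
    I^{*}T^{*}\cL_{I}TI \subseteq A,\ I^{*}T\cL_{I}T^{*}I \subseteq A\}.
  \end{align*}
\end{definition}

Directly from the definition,
\begin{align} \label{eq:intersection}
  \Amp_{I}\Big(\bigcap_{n}A_{n}\Big)=\bigcap_{n}\Amp_{I}(A_{n}).
\end{align}
It is not evident that $\Amp_{I}(A)$ is closed under products. For Polish
$A$, this follows from a second description.

\begin{theorem} \label{thm:amp}
  Let $A \subseteq \cL(H)$ be Polish, $X$ any gauge for $A$, and $I$ a link
  from $H$ to $K$. Then
  \begin{align} \label{eq:amp}
    \Amp_{I}(A)=\{T \in \cL(K) \mid I^{*}TI \subseteq A,\
    T[IX]+T^{*}[IX] \subseteq [IX]\},
  \end{align}
  and this is a Polish $C^{*}$-algebra with gauge $[IX]$ and a bimodule
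  over $\cL_{I}$.
\end{theorem}
\begin{proof}
  Denote the right hand side by $D$. Choose an increasing approximate unit
  $(u_{n})_{n \geq 0}$ of $[II^{*}]$ with $u_{0}=0$. Then $u_{n} \to 1$
  strongly on $K$, and $u_{n}w \to w$ in norm for each $w$ in $I$ or in
  $[IX]$.

  The space $D$ is norm-closed and self-adjoint. It is an
  $\cL_{I}$-bimodule because $\cL_{I}I \subseteq I$. Let $S,T \in D$ and
  $\xi,\xi' \in I$. The operators $\xi^{*}Su_{n}T\xi'$ lie in
  $[(I^{*}SI)(I^{*}TI)] \subseteq A$. They $X$-converge to $\xi^{*}ST\xi'$,
  because $T\xi'x$ and $S^{*}\xi x$ lie in $[IX]$ for each $x \in X$. Hence
  $\xi^{*}ST\xi' \in A$, and $D$ is a $C^{*}$-algebra. In particular,
  $T^{*}yT$ and $TyT^{*}$ lie in $D$ for $T \in D$ and $y \in \cL_{I}$, so
  that $D \subseteq \Amp_{I}(A)$.

  For the converse, put $d_{n}=u_{n}-u_{n-1}$ for $n \geq 1$, and let
  $y_{S}$ be the strong sum $\sum_{n \in S}d_{n}$. If $\xi \in I$ and $F$
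  is a finite set of integers larger than $m$, then
  \begin{align*}
    \|y_{F}\xi\|^{2} \leq \|\xi^{*}y_{F}\xi\| \leq \|\xi^{*}(1-u_{m})\xi\|.
  \end{align*}
  Thus $\sum_{n\in S}d_{n}\xi$ converges in norm, and $y_{S} \in \cL_{I}$
  for every $S$. Now let $T \in \Amp_{I}(A)$, $\xi \in I$, $x \in X$ and
  $a_{n}=\xi^{*}T^{*}d_{n}T\xi$. Each $a_{S}=\xi^{*}T^{*}y_{S}T\xi$ lies in
  $A$ and so preserves $X$. By Lemma \ref{lem:subseries},
  \begin{align*}
    \|(1-u_{m})T\xi x\|^{2} \leq \|x^{*}\xi^{*}T^{*}(1-u_{m})T\xi x\|
    =\Big\|x^{*}\Big(\sum_{n>m}a_{n}\Big)x\Big\| \to 0.
  \end{align*}
  Since $u_{m}T\xi x \in [I(I^{*}TI)X] \subseteq [IX]$, we get $T\xi x \in
  [IX]$. The same applies to $T^{*}$, so $T \in D$.

  Finally, $[IX]$ is separable, $[IXL]=K$ and $D[IX] \subseteq [IX]$.
  Suppose that a bounded sequence $(T_{n})_{n}$ in $D$ $[IX]$-converges to
  $T$. Then $T$ and $T^{*}$ preserve $[IX]$, and $\xi^{*}T_{n}\xi'$
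  $X$-converges to $\xi^{*}T\xi'$ for all $\xi,\xi' \in I$. Hence $T \in
  D$, and $[IX]$ is a gauge.
\end{proof}

\begin{remark}
  If $I^{*}I \subseteq A$, the theorem says that among the $*$-algebras $E$
  with $\cL_{I} \subseteq E \subseteq \cL(K)$ and $I^{*}EI \subseteq A$
  there is a largest one, namely $\Amp_{I}(A)$.
\end{remark}

Amplification can be carried out in stages. This is the property that
$\Ind_{I}$ lacks.

\begin{proposition} \label{prop:stages}
  Let $A \subseteq \cL(H)$ be Polish, $P \subseteq \cL(H)$ a separable
  $C^{*}$-algebra with $PA \subseteq A$, and $I$ a link from $H$ to $K$.
  \begin{enumerate}
  \item If $y \in \cL(K)$ and $yI+y^{*}I \subseteq [IP]$, then
    $y\Amp_{I}(A) \subseteq \Amp_{I}(A)$.
  \item Let $J$ be a link from $K$ to $K'$ such that $J^{*}JI \subseteq
    [IP]$ and $[JI]$ is a link. Then
    $\Amp_{J}(\Amp_{I}(A))=\Amp_{[JI]}(A)$.
  \end{enumerate}
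\end{proposition}
\begin{proof}
  By Lemma \ref{lem:invariant}, $A$ has a gauge $X$ with $PX \subseteq X$.

  i) The operators $y$ and $y^{*}$ preserve $[IX]$, and $I^{*}yTI \subseteq
  [PI^{*}TI] \subseteq A$ for all $T \in \Amp_{I}(A)$. Now use
  \eqref{eq:amp}.

  ii) Apply \eqref{eq:amp} to the algebra $\Amp_{I}(A)$ and its gauge
  $[IX]$. An operator $T$ lies in the left hand side if and only if $T$ and
  $T^{*}$ preserve $[JIX]$ and $J^{*}TJ \subseteq \Amp_{I}(A)$. If the
  first condition holds, the elements of $J^{*}TJ$ and their adjoints map
  $[IX]$ into $[J^{*}JIX] \subseteq [IX]$. By \eqref{eq:amp}, the second
  condition then reduces to $I^{*}J^{*}TJI \subseteq A$. Together, these
  are the conditions \eqref{eq:amp} for $A$, $X$ and $[JI]$.
\end{proof}

\section{The fiber product of Polish $C^{*}$-algebras}
\label{sec:product}

\subsection{Definition and functoriality}

Let $\cA=A^{\alpha,\beta}_{H}$ be a $C^{*}$-$(\fa^{\dag},\fb)$-algebra and
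$\cB=B^{\gamma,\delta}_{K}$ a $C^{*}$-$(\fb^{\dag},\fc)$-algebra, and
assume that $A$ and $B$ are Polish. By \eqref{eq:kets}, the spaces
$\ket{\gamma}{2}$ and $\ket{\beta}{1}$ are links, isomorphic as Hilbert
$C^{*}$-modules to $\gamma$ and $\beta$. Hence
\begin{align} \label{eq:adjointable}
  \cL_{\ket{\gamma}{2}}=\Id \bt \cL(K_{\gamma}), \qquad
  \cL_{\ket{\beta}{1}}=\cL(H_{\beta}) \bt \Id.
\end{align}

\begin{definition}
  The \emph{fiber product} of $A$ and $B$ is
  \begin{align*}
    A \fp B:=\Amp_{\ket{\gamma}{2}}(A) \cap \Amp_{\ket{\beta}{1}}(B)
    \subseteq \cL(H \bt K).
  \end{align*}
\end{definition}

Explicitly, $T \in A \fp B$ if and only if, for all $y \in \cL(K_{\gamma})$
and $x \in \cL(H_{\beta})$,
\begin{align*}
  \bra{\gamma}{2}\,w\,\ket{\gamma}{2} &\subseteq A
  \quad\text{for } w=T,\ T^{*}(\Id \bt y)T,\ T(\Id \bt y)T^{*}, \\
  \bra{\beta}{1}\,w\,\ket{\beta}{1} &\subseteq B
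  \quad\text{for } w=T,\ T^{*}(x \bt \Id)T,\ T(x \bt \Id)T^{*}.
\end{align*}
Denote by $P_{\cA}$ the $C^{*}$-algebra generated by $\rho_{\alpha}(\fA)$
and $\rho_{\beta}(\fB^{\dag})$. It is separable, and $P_{\cA}A \subseteq
A$.

\begin{proposition} \label{prop:product}
  $\cA \fp \cB:=(A \fp B)^{\alpha\lt\gamma,\beta\rt\delta}_{H \bt K}$ is a
  Polish $C^{*}$-$(\fa^{\dag},\fc)$-algebra.
\end{proposition}
\begin{proof}
  By Theorem \ref{thm:amp} and Example \ref{ex:polish} iv), $A \fp B$ is a
  Polish $C^{*}$-algebra. By \eqref{eq:kets} and \eqref{eq:outer}, every
  $y$ in $\rho_{\alpha\lt\gamma}(\fA)$ or
  $\rho_{\beta\rt\delta}(\fC^{\dag})$ satisfies
  \begin{align} \label{eq:outer-links}
    y\ket{\gamma}{2} \subseteq [\ket{\gamma}{2}P_{\cA}], \qquad
    y\ket{\beta}{1} \subseteq [\ket{\beta}{1}P_{\cB}].
  \end{align}
  Hence $y(A \fp B) \subseteq A \fp B$ by Proposition \ref{prop:stages} i).
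\end{proof}

\begin{proposition} \label{prop:functorial}
  Let $\phi \colon \cA \to \cC$ and $\psi \colon \cB \to \cD$ be morphisms
  of Polish $C^{*}$-$(\fa^{\dag},\fb)$-algebras and
  $C^{*}$-$(\fb^{\dag},\fc)$-algebras. Then there is a unique morphism
  $\phi \fp \psi \colon \cA \fp \cB \to \cC \fp \cD$ such that
  \begin{align} \label{eq:functorial}
    (\phi \fp \psi)(T)(S \bt S')=(S \bt S')T \quad\text{for all }
    T \in A \fp B,\ S \in \cL^{\phi},\ S' \in \cL^{\psi}.
  \end{align}
  This makes $\fp$ a bifunctor.
\end{proposition}
\begin{proof}
  First let $\psi=\Id$. Write $\cC=C^{\kappa,\lambda}_{L}$ and put
  $E=\cL^{\phi} \bt \Id$. If $S_{1},S_{2} \in \cL^{\phi}$, then
  $S_{1}^{*}S_{2}$ commutes with $A$. Therefore $(E^{*}E)'$ contains every
  operator $w$ with $\bra{\gamma}{2}w\ket{\gamma}{2} \subseteq A$. For such
  $w$, for $\eta,\eta' \in \gamma$ and for $S \in \cL^{\phi}$,
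  \begin{align*}
    \bra{\eta}{2}\rho_{E}(w)\ket{\eta'}{2}S
    =S\bra{\eta}{2}w\ket{\eta'}{2}=\phi(\bra{\eta}{2}w\ket{\eta'}{2})S.
  \end{align*}
  Since $[\cL^{\phi}H]=L$, this gives
  $\bra{\gamma}{2}\rho_{E}(w)\ket{\gamma}{2} \subseteq C$. Also $\Id \bt y$
  lies in $(E^{*}E)'$ and $\rho_{E}(\Id \bt y)=\Id \bt y$ for all $y \in
  \cL(K_{\gamma})$. Let $T \in A \fp B$. As $\rho_{E}$ is multiplicative,
  \eqref{eq:adjointable} shows that $\rho_{E}(T) \in
  \Amp_{\ket{\gamma}{2}}(C)$.

  Next, for $\xi_{1},\xi_{2} \in \beta$, $S_{1},S_{2} \in \cL^{\phi}$ and
  $x \in \cL(L_{\lambda})$,
  \begin{align*}
    \bra{S_{1}\xi_{1}}{1}\rho_{E}(T)\ket{S_{2}\xi_{2}}{1}
    &=\bra{S_{2}^{*}S_{1}\xi_{1}}{1}T\ket{\xi_{2}}{1} \in B, \\
    \bra{S_{1}\xi_{1}}{1}\rho_{E}(T)^{*}(x \bt \Id)\rho_{E}(T)\ket{S_{2}\xi_{2}}{1}
    &=\bra{\xi_{1}}{1}T^{*}(S_{1}^{*}xS_{2} \bt \Id)T\ket{\xi_{2}}{1} \in B,
  \end{align*}
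  and likewise for $T^{*}$. Since $[\cL^{\phi}\beta]=\lambda$, we get
  $\rho_{E}(T) \in \Amp_{\ket{\lambda}{1}}(B)$. Thus $\rho_{E}(A \fp B)
  \subseteq C \fp B$.

  The case $\phi=\Id$ is symmetric, and the composite of the two maps
  satisfies \eqref{eq:functorial}. It is a morphism because the operators
  $S \bt S'$ carry $\alpha\lt\gamma$ and $\beta\rt\delta$ onto linearly
  dense subsets of the corresponding spaces for $\cC \fp \cD$. In
  particular, their ranges span a dense subspace, so \eqref{eq:functorial}
  determines $\phi \fp \psi$. Compatibility with composition follows in the
  same way.
\end{proof}

\subsection{Associativity, unitality and limits}

Let $\cU_{\fb}$ be the von Neumann algebra $\cL(\fK)$ on the module
${}_{\fB^{\dag}}\fK_{\fB}$. It is a Polish
$C^{*}$-$(\fb^{\dag},\fb)$-algebra. Given countably many algebras
$\cB_{j}=(B_{j})^{\gamma_{j},\delta_{j}}_{K_{j}}$, the product
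$\prod_{j}B_{j}$ acts on $\bigoplus_{j}K_{j}$, whose module structures are
the closed spans of the $\gamma_{j}$ and of the $\delta_{j}$. We identify
$H \bt \bigoplus_{j}K_{j}$ with $\bigoplus_{j}H \bt K_{j}$.

\begin{theorem} \label{thm:main}
  Let $\cA$ and $\cB$ be as above.
  \begin{enumerate}
  \item For every Polish $C^{*}$-$(\fc^{\dag},\fd)$-algebra
    $\cC=C^{\epsilon,\varphi}_{L}$,
    \begin{align*}
      \Ad_{a}\big((A \fp B) \fp C\big)=A \fp (B \fp C).
    \end{align*}
  \item $\Ad_{r}(A \fp \cL(\fK))=A$ if $\fB^{\dag}$ is unital, or if $A$ is
    a von Neumann algebra, or if $A=M(A_{0})$ with $A_{0}$ separable,
    nondegenerate and $[\rho_{\beta}(\fB^{\dag})A_{0}]=A_{0}$. The
    corresponding assertion holds for $\Ad_{l}(\cL(\fK) \fp B)$.
  \item $A \fp \prod_{j}B_{j}=\prod_{j}(A \fp B_{j})$ for countably many
    Polish algebras $\cB_{j}$. If they act on the same module, then $A \fp
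    \bigcap_{j}B_{j}=\bigcap_{j}(A \fp B_{j})$. The same holds in the first
    variable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  i) Identify the two triple tensor products by means of $a$. Let $\xi \in
  \beta$, $\eta \in \gamma$, $\eta' \in \delta$ and $\theta \in \epsilon$.
  We have the following identities of operators from $H$, $K$ and $L$,
  respectively, to the triple product:
  \begin{align*}
    \ket{\theta}{2}\ket{\eta}{2}=\big|\,\ket{\theta}{2}\eta\big\rangle_{2}, \qquad
    \ket{\theta}{2}\ket{\xi}{1}=\ket{\xi}{1}\ket{\theta}{2}, \qquad
    \big|\,\ket{\xi}{1}\eta'\big\rangle_{1}=\ket{\xi}{1}\ket{\eta'}{1}.
  \end{align*}
  The middle one is \eqref{eq:coherence}. The others follow from it after
  composition on the right with elements of $\beta$ and of $\epsilon$,
  respectively. Put
  \begin{gather*}
    I_{A}=[\ket{\epsilon}{2}\ket{\gamma}{2}]=\ket{\gamma\lt\epsilon}{2}, \qquad
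    I_{C}=\ket{\beta\rt\delta}{1}=[\ket{\beta}{1}\ket{\delta}{1}], \\
    I_{B}=[\ket{\epsilon}{2}\ket{\beta}{1}]=[\ket{\beta}{1}\ket{\epsilon}{2}].
  \end{gather*}
  The first two are links. So is $I_{B}$, because by \eqref{eq:kets} and
  \eqref{eq:outer}, $I_{B}^{*}I_{B} \subseteq
  [\rho_{\gamma}(\fB)\rho_{\delta}(\fC^{\dag})]$ and
  $\ket{\theta}{2}\ket{\xi}{1}\rho_{\gamma}(b)\rho_{\delta}(c)=\ket{\theta
  c}{2}\ket{\xi b}{1}$.

  By \eqref{eq:intersection},
  \begin{align*}
    (A \fp B) \fp C &= \Amp_{\ket{\epsilon}{2}}\big(\Amp_{\ket{\gamma}{2}}(A)\big)
    \cap \Amp_{\ket{\epsilon}{2}}\big(\Amp_{\ket{\beta}{1}}(B)\big)
    \cap \Amp_{I_{C}}(C), \\
    A \fp (B \fp C) &= \Amp_{I_{A}}(A)
    \cap \Amp_{\ket{\beta}{1}}\big(\Amp_{\ket{\epsilon}{2}}(B)\big)
    \cap \Amp_{\ket{\beta}{1}}\big(\Amp_{\ket{\delta}{1}}(C)\big).
  \end{align*}
  The outer link $J$ satisfies $J^{*}J \subseteq
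  \rho_{\beta\rt\delta}(\fC^{\dag})$ in the first line and $J^{*}J
  \subseteq \rho_{\gamma\lt\epsilon}(\fB)$ in the second. By
  \eqref{eq:outer-links} for the pairs $(\cA,\cB)$ and $(\cB,\cC)$,
  Proposition \ref{prop:stages} ii) applies to all four iterated
  amplifications. Hence both algebras equal
  \begin{align*}
    \Amp_{I_{A}}(A) \cap \Amp_{I_{B}}(B) \cap \Amp_{I_{C}}(C).
  \end{align*}

  ii) Put $R=\rho_{\beta}(\fB^{\dag})$, a link from $H$ to $H$. Clearly
  $\Amp_{\beta}(\cL(\fK))=\cL(H)$, so \eqref{eq:coherence} gives
  $\Ad_{r}(A \fp \cL(\fK))=\Amp_{R}(A)$. If $\fB^{\dag}$ is unital, then $1
  \in R=\cL_{R}$, and $\Amp_{R}(A)=A$ by definition. If $A$ is a von
  Neumann algebra, then \eqref{eq:amp} with the gauge $\cL(\C,H)$ gives
  $\Amp_{R}(A)=\{T \mid RTR \subseteq A\}=A$. If $A=M(A_{0})$, use
  \eqref{eq:amp} with the gauge $A_{0}=[RA_{0}]$.

  iii) The assertion on intersections follows from
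  \eqref{eq:intersection}. The operators $\ket{\xi}{1}$ and $x \bt \Id$
  respect the direct sum decompositions. So by Definition \ref{def:amp},
  the elements of $\Amp_{\ket{\beta}{1}}(\prod_{j}B_{j})$ are exactly the
  bounded block diagonal operators $T=(T_{j})_{j}$ with $T_{j} \in
  \Amp_{\ket{\beta}{1}}(B_{j})$. Let $X$ be a gauge for $A$ and $\gamma$
  the closed span of the $\gamma_{j}$. Then $[\ket{\gamma}{2}X]$ is the
  closed span of the spaces $[\ket{\gamma_{j}}{2}X]$. By \eqref{eq:amp},
  such a $T$ lies in $\Amp_{\ket{\gamma}{2}}(A)$ if and only if $T_{j} \in
  \Amp_{\ket{\gamma_{j}}{2}}(A)$ for all $j$.
\end{proof}

Call $\cA$ \emph{saturated} if $\Ad_{l}$ and $\Ad_{r}$ carry $\cU_{\fa} \fp
\cA$ and $\cA \fp \cU_{\fb}$ onto $\cA$. By part ii), every von Neumann
algebra is saturated, and so is every Polish algebra if the algebras of
$\fa$ and $\fb$ are unital.

\begin{corollary} \label{cor:monoidal}
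  The $C^{*}$-bases, the saturated Polish algebras over pairs of bases, and
  their morphisms form a bicategory with composition $\fp$ and identities
  $\cU_{\fb}$. In particular, if $\fB$ and $\fB^{\dag}$ are unital, the
  category of all Polish $C^{*}$-$(\fb^{\dag},\fb)$-algebras is monoidal.
\end{corollary}
\begin{proof}
  If $\cB$ is saturated, then $(\cA \fp \cB) \fp \cU_{\fc} \cong \cA \fp
  (\cB \fp \cU_{\fc}) \cong \cA \fp \cB$, and the composite is implemented
  by $(\Id \bt r)a=r$. With the symmetric argument, this shows that
  products of saturated algebras are saturated. The maps $\Ad_{a}$,
  $\Ad_{l}$ and $\Ad_{r}$ are isomorphisms, because they are implemented by
  unitary morphisms of modules. They are natural by \eqref{eq:functorial},
  and they inherit the pentagon and triangle identities from $a$, $l$ and
  $r$.
\end{proof}

\subsection{The obstruction to a minimal fiber product}

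Over the trivial base, $A \fp B$ contains $A \otimes B$ and can be larger.
We show that some enlargement is unavoidable. For the products of Takeuchi
and Sauvageot, the product of the base algebra with $B$ is the centralizer
of the base in $B$. For the spatial fiber product it is the part $B \cap
\cL(K_{\gamma})$ of the centralizer \cite[\S 3.5]{T}. Condition ii) below
allows both, and everything in between. In it, $\fB^{\dag}$ acts on the
module $\fK_{\fB}$, with the trivial base on the left.

\begin{theorem} \label{thm:nogo}
  There is no rule that assigns to all separable unital algebras
  $A^{\alpha,\beta}_{H}$ and $B^{\gamma,\delta}_{K}$ over unital bases a
  $C^{*}$-algebra $A \boxdot B \subseteq \cL(H \bt K)$ such that
  \begin{enumerate}
  \item $A \boxdot B=A \otimes B$ if $\fb$ is trivial,
  \item $B \cap \cL(K_{\gamma}) \subseteq \Ad_{l}(\fB^{\dag} \boxdot B)
    \subseteq B \cap \rho_{\gamma}(\fB)'$,
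  \item $\Ad_{a}((A \boxdot B) \boxdot C)=A \boxdot (B \boxdot C)$ whenever
    both sides are defined.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $D=E=C^{*}(\mathbb{F}_{2})$, and let $q \colon D \to
  Q=C^{*}_{r}(\mathbb{F}_{2})$ be the quotient map, with kernel $J$. By
  \cite{wassermann}, there is a $t \in D \otimes E$ with $(q \otimes
  \Id)(t)=0$ and $t \notin J \otimes E$. Represent $D$, $Q$ and $E$
  faithfully and unitally on Hilbert spaces $K_{1}$, $K_{2}$ and $L$, and
  put $K_{0}=K_{1} \oplus K_{2}$.

  Let $c$ be the algebra of convergent sequences, acting on
  $\ell^{2}=\ell^{2}(\N)$, and $\fb=(\ell^{2},c,c)$. Put $K=\ell^{2}
  \otimes K_{0}$ and $\gamma=[c \otimes \cL(\C,K_{0})]$, so that
  $\rho_{\gamma}(c)=c \otimes 1$. All other bases are trivial. Let $p$ be
  the projection of $\ell^{2}$ onto the vectors $\zeta$ with
  $\zeta_{2n}=\zeta_{2n+1}$ for all $n$. Define a $*$-homomorphism $\iota
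  \colon D \to \cL(K)$ and algebras $F,B \subseteq \cL(K)$ by
  \begin{align*}
    \iota(x)=(1 \otimes x) \oplus (p \otimes q(x)), \qquad
    F=\mathcal{K}(\ell^{2}) \otimes (D \oplus Q), \qquad
    B=F+\iota(D)+\C 1.
  \end{align*}
  Then $B$ is a separable unital $C^{*}$-algebra containing $c \otimes 1$.

  Regard elements of $B$ as matrices with entries in $\cL(K_{0})$. For
  $y=f+\iota(x)+\lambda 1$ with $f \in F$, the compression of the entry
  $y_{nn}$ to $K_{1}$ converges to $e(y):=x+\lambda 1$. This defines a
  unital completely positive map $e \colon B \to D$. The entry
  $y_{2n,2n+1}$ converges to $0 \oplus \frac{1}{2}q(x)$. So if $y$ commutes
  with $c \otimes 1$, then $x \in J$. Writing $B_{0}=B \cap (c \otimes
  1)'$, we have $e(B_{0}) \subseteq J+\C 1$.

  Let $T=(\iota \otimes \Id)(t) \in B \otimes E$. Since $(q \otimes
  \Id)(t)=0$, this is the constant diagonal operator $1 \otimes (t \oplus
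  0)$, which is an endomorphism of the $C^{*}$-$\fb^{\dag}$-module $K
  \otimes L$. Suppressing $a$ and $l$, we get $T \in c \boxdot (B \boxdot
  E)$ from i) and ii). By iii), ii) and i),
  \begin{align*}
    T \in (c \boxdot B) \boxdot E \subseteq B_{0} \otimes E.
  \end{align*}
  Hence $t=(e \otimes \Id)(T) \in (J+\C 1) \otimes E$, that is, $t=t_{0}+1
  \otimes z$ with $t_{0} \in J \otimes E$ and $z \in E$. Applying $q
  \otimes \Id$ gives $z=0$. This contradicts the choice of $t$.
\end{proof}

\section{Relation to the products of Timmermann and Sauvageot}
\label{sec:comparison}

We keep the notation of Section \ref{sec:product}. Each gauge in Examples
\ref{ex:polish} i)--iii) turns \eqref{eq:amp} into a familiar condition.

\begin{theorem} \label{thm:comparison}
  \begin{enumerate}
  \item $A \ast B \subseteq A \fp B$, with equality if $A$ and $B$ are
    separable.
  \item If $A$ and $B$ are von Neumann algebras, then $A \fp B=(A' \bt
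    \Id)' \cap (\Id \bt B')'$.
  \item Let $A$ and $B$ be separable and nondegenerate. Then $M(A) \fp
    M(B)$ consists of the operators $T$ such that $T$ and $T^{*}$ preserve
    both $[\ket{\gamma}{2}A]$ and $[\ket{\beta}{1}B]$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By symmetry, it suffices to compute $\Amp_{I}$ for $I=\ket{\gamma}{2}$.
  Note that $I^{*}IA \subseteq A$.

  i) If $T \in \Ind_{I}(A)$, then $I^{*}TI \subseteq A$, and $T$ and
  $T^{*}$ map $[IX]$ into $[IAX] \subseteq [IX]$ for every gauge $X$. So $T
  \in \Amp_{I}(A)$. Conversely, let $A$ be separable, $X=A+\C 1$, $T \in
  \Amp_{I}(A)$ and $\xi \in I$. Since $1 \in X$, we have $T\xi \in [IX]$.
  With $(u_{n})_{n}$ as in the proof of Theorem \ref{thm:amp},
  $T\xi=\lim_{n}u_{n}T\xi \in [II^{*}TI] \subseteq [IA]$. The same holds
  for $T^{*}$.

  ii) For $X=\cL(\C,H)$, the last condition in \eqref{eq:amp} is void. The
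  condition $I^{*}TI \subseteq A=A''$ says that $T$ commutes with
  $\rho_{I}(A')=A' \bt \Id$.

  iii) Use the gauge $A$ for $M(A)$. If $T$ and $T^{*}$ preserve $[IA]$,
  then $I^{*}TIA$ and $I^{*}T^{*}IA$ lie in $A$, so that $I^{*}TI \subseteq
  M(A)$.
\end{proof}

If $\fK$ is the GNS-space of a normal semifinite faithful weight on a von
Neumann algebra $N$, with $\fB''=N$ and $(\fB^{\dag})''=N'$, then $H \bt K$
is Connes' relative tensor product \cite[\S 4.2]{T}. In that case ii) is
the definition of Sauvageot's fiber product. Over the trivial base, iii)
shows that $M(A) \fp M(B)$ contains $M(A \otimes B)$.

\begin{definition}
  A \emph{coalgebra} over $\fb$ is a Polish
  $C^{*}$-$(\fb^{\dag},\fb)$-algebra $\cA$ with a morphism $\Delta \colon
  \cA \to \cA \fp \cA$ such that $(\Delta \fp \Id)\Delta=(\Id \fp
  \Delta)\Delta$ as morphisms $\cA \to \cA \fp \cA \fp \cA$. No counit is
  required.
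\end{definition}

A Hopf $C^{*}$-bimodule \cite{T2} is defined by a morphism $\Delta \colon
\cA \to \cA \ast \cA$ whose two iterates agree as maps into $\cL(H \bt H
\bt H)$. The maps $\phi \ast \psi$ of \cite[\S 3.4]{T} are given by the
same formula \eqref{eq:functorial} as ours. So Theorem \ref{thm:comparison}
i) yields:

\begin{corollary}
  The separable Hopf $C^{*}$-bimodules over $\fb$ are exactly the separable
  coalgebras over $\fb$. \qed
\end{corollary}

\begin{example}
  Over the trivial base, let $A=\mathcal{K}(\ell^{2})+\C 1$. Let $T$ send
  $e_{k} \otimes e_{l} \otimes e_{m}$ to itself if $m \leq k+l$, and to
  $e_{l} \otimes e_{k} \otimes e_{m}$ otherwise. The computation in
  \cite[\S 3.5]{T} shows that $T$ lies in $(A \ast A) \ast A$ but not in $A
  \ast (A \ast A)$. By Theorems \ref{thm:comparison} and \ref{thm:main}, it
  does lie in $A \fp (A \ast A)$. The two theories agree on the inner
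  product and differ on the outer one, because $A \ast A$ is not separable.
\end{example}

\section{The special case of commutative coalgebras}
\label{sec:commutative}

\paragraph{The setting}
Let $Z$ and $G$ be second countable locally compact Hausdorff spaces, $\mu$
a Radon measure of full support on $Z$, and
$\fb=(L^{2}(Z,\mu),C_{0}(Z),C_{0}(Z))$. Let $r,s \colon G \to Z$ be
continuous surjections with fibers $G^{z}=r^{-1}(z)$ and $G_{z}=s^{-1}(z)$.
Let $\lambda^{z}$ and $\lambda_{z}$ be Radon measures with supports $G^{z}$
and $G_{z}$, such that $\int f\,d\lambda^{z}$ and $\int f\,d\lambda_{z}$
are continuous in $z$ for each $f \in C_{c}(G)$. Assume that the measures
$\nu_{r}=\int\lambda^{z}\,d\mu(z)$ and $\nu_{s}=\int\lambda_{z}\,d\mu(z)$
are equivalent. We identify $H=L^{2}(G,\nu_{r})$ with $L^{2}(G,\nu_{s})$ by
the square root of the Radon--Nikodym derivative.

As in \cite[\S 5]{T}, each $\eta \in C_{c}(G)$ gives operators
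$\zeta \mapsto \eta\cdot(\zeta \circ r) \in L^{2}(G,\nu_{r})$ and $\zeta
\mapsto \eta\cdot(\zeta \circ s) \in L^{2}(G,\nu_{s})$ on $L^{2}(Z,\mu)$.
Their closed spans $\alpha$ and $\beta$ make $A=C_{0}(G)$ a
$C^{*}$-$(\fb^{\dag},\fb)$-algebra $\cA=A^{\alpha,\beta}_{H}$. Let
$G^{(2)}$ and $G^{(3)}$ be the spaces of pairs $(g,h)$ and triples
$(g,h,k)$ with $s(g)=r(h)$ and $s(h)=r(k)$. Then $H \bt H$ and $H \bt H \bt
H$ are the $L^{2}$-spaces of the measures
\begin{align*}
  \nu^{(2)}=\int\lambda_{z} \times \lambda^{z}\,d\mu(z), \qquad
  \nu^{(3)}=\int\delta_{(g,h)} \times \lambda^{s(h)}\,d\nu^{(2)}(g,h),
\end{align*}
which have full support. Elementary tensors of elements of $A$ act by
multiplication. The algebra $A \fp A=A \ast A$ commutes with them, so it is
contained in $L^{\infty}(G^{(2)},\nu^{(2)})$.

Let $\cH$ be the continuous Hilbert bundle over $Z$ that corresponds to
$\alpha$, with fibers $\cH_{z}=L^{2}(G^{z},\lambda^{z})$. The Hilbert
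$A$-module $[\ket{\alpha}{2}A]$ is the module of $C_{0}$-sections of the
pull-back of $\cH$ along $s$. Each $T \in A \fp A$ acts adjointably on it
and so has a fiber $T_{g} \in \cL(\cH_{s(g)})$ at every $g \in G$. For
$\eta,\eta' \in C_{c}(G)$, the section $g \mapsto T_{g}\eta$ is continuous
and
\begin{align*}
  \langle\eta|T_{g}\eta'\rangle=(\bra{\eta}{2}T\ket{\eta'}{2})(g).
\end{align*}
The map $T \mapsto T_{g}$ is a $*$-homomorphism. Since $T$ commutes with
$\Id \bt A$, we have $T_{g} \in L^{\infty}(G^{s(g)},\lambda^{s(g)})$, and
$T_{g}=T(g,\cdot)$ for almost every $g$. Symmetrically, $T$ has fibers
$T^{h} \in L^{\infty}(G_{r(h)},\lambda_{r(h)})$.

\begin{definition} \label{def:haar}
  Let $(\cA,\Delta)$ be a coalgebra. We call $(\lambda^{z})_{z}$ and
  $(\lambda_{z})_{z}$ \emph{Haar weights} if for all $g \in G$ and all
  positive $f \in C_{c}(G)$,
  \begin{align} \label{eq:haar}
    \int\Delta(f)_{g}\,d\lambda^{s(g)}=\int f\,d\lambda^{r(g)}, \qquad
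    \int\Delta(f)^{g}\,d\lambda_{r(g)}=\int f\,d\lambda_{s(g)}.
  \end{align}
  The \emph{density conditions} are
  $[\bra{\alpha}{2}\Delta(A)\ket{\alpha}{2}]=A=[\bra{\beta}{1}\Delta(A)\ket{\beta}{1}]$.
\end{definition}

These are the invariance and density axioms of \cite{kv}, written over the
base $\fb$.

\begin{example}
  Let $G$ be a second countable locally compact Hausdorff groupoid with
  unit space $Z$, a left Haar system $(\lambda^{z})_{z}$ and a
  quasi-invariant measure $\mu$ of full support \cite{renault}. Let
  $\lambda_{z}$ be the image of $\lambda^{z}$ under inversion. Then
  $\Delta(f)(g,h)=f(gh)$ defines a Hopf $C^{*}$-bimodule \cite{T2}, and
  \eqref{eq:haar} is the invariance of the Haar system. The functions
  $(g,h) \mapsto f(gh)\eta(h)$ with $f,\eta \in C_{c}(G)$ span a dense
  subspace of $C_{c}(G^{(2)})$, and integration over $h$ maps
  $C_{c}(G^{(2)})$ onto $C_{c}(G)$. This gives the first density condition,
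  and the second is symmetric.
\end{example}

\paragraph{Reconstruction of the groupoid}
Although $A \fp A$ may contain discontinuous functions, the converse holds.

\begin{theorem} \label{thm:groupoid}
  Let $(\cA,\Delta)$ be a coalgebra as above, with Haar weights
  $(\lambda^{z})_{z}$ and $(\lambda_{z})_{z}$, that satisfies the density
  conditions. Then $G$ has a unique structure of a topological groupoid
  with unit space $Z$, range map $r$ and source map $s$ such that
  $\Delta(f)(g,h)=f(gh)$ for all $f \in C_{0}(G)$. The two families of
  measures are a left and a right Haar system.
\end{theorem}

The proof uses the regular representation, which exists before the
multiplication does. By \eqref{eq:haar}, applied to $|f|^{2}$, there are
isometries
\begin{align*}
  U_{g} \colon \cH_{r(g)} \to \cH_{s(g)}, \qquad U_{g}f=\Delta(f)_{g}
  \quad (f \in C_{c}(G)).
\end{align*}
For $\eta,f \in C_{c}(G)$, put $c_{\eta,f}(g)=\langle\eta|U_{g}f\rangle$.

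\begin{lemma} \label{lem:regular}
  \begin{enumerate}
  \item The functions $c_{\eta,f}$ span a dense subspace of $C_{0}(G)$.
  \item The map $(g,\xi) \mapsto U_{g}\xi \in \cH$, defined for $\xi \in
    \cH_{r(g)}$, is jointly continuous.
  \item $\Delta(c_{\eta,f})(g,h)=\langle\eta|U_{h}U_{g}f\rangle$ for almost
    all $(g,h) \in G^{(2)}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  i) We have
  $\bra{\eta}{2}\Delta(f)\ket{\eta'}{2}=c_{\eta\overline{\eta'},f}$, and
  every element of $C_{c}(G)$ has the form $\eta\overline{\eta'}$. Now use
  the first density condition.

  ii) Let $f \in C_{c}(G)$, and choose $\eta_{n} \in C_{c}(G)$ with $0 \leq
  \eta_{n} \uparrow 1$. The functions
  \begin{align*}
    e_{n}(g)=\int|U_{g}f|^{2}(1-\eta_{n}^{2})\,d\lambda^{s(g)}
    =\int|f|^{2}\,d\lambda^{r(g)}-\|\Delta(f)_{g}\eta_{n}\|^{2}
  \end{align*}
  are continuous and decrease to $0$. By Dini's theorem they converge
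  locally uniformly. Since $\|U_{g}f-\Delta(f)_{g}\eta_{n}\|^{2} \leq
  e_{n}(g)$, the section $g \mapsto U_{g}f$ is continuous. The claim
  follows because the $U_{g}$ are isometries and $C_{c}(G)$ is dense in
  each fiber of $\cH$.

  iii) The map $\Delta$ is the restriction of $\rho_{\cL^{\Delta}}$, so it
  extends to a normal unital $*$-homomorphism $L^{\infty}(G) \to
  L^{\infty}(G^{(2)})$. Hence $\Delta(f)=f \circ m$ for a Borel map $m
  \colon G^{(2)} \to G$ under which null sets have null preimages. The
  elements of $\cL^{\Delta}$ intertwine the actions of $C_{0}(Z)$, so
  almost everywhere
  \begin{align} \label{eq:range-source}
    r(m(g,h))=r(g), \qquad s(m(g,h))=s(h).
  \end{align}
  Likewise, $\Delta \fp \Id$ extends to a normal map $L^{\infty}(G^{(2)})
  \to L^{\infty}(G^{(3)})$. It sends $f \bt f'$ to $\Delta(f) \bt f'$ and
  is therefore composition with $m \times \Id$. The same applies to $\Id
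  \fp \Delta$, so coassociativity says that almost everywhere
  \begin{align} \label{eq:associative}
    m(m(g,h),k)=m(g,m(h,k)).
  \end{align}

  By separability, there is a conull set $G' \subseteq G$ such that
  $\Delta(f)_{g}=f \circ m(g,\cdot)$ for all $g \in G'$ and $f \in A$. For
  such $g$, \eqref{eq:haar} shows that $m(g,\cdot)$ carries
  $\lambda^{s(g)}$ to $\lambda^{r(g)}$, and hence $U_{g}\xi=\xi \circ
  m(g,\cdot)$ for every $\xi \in \cH_{r(g)}$. For almost all $(g,h)$, the
  points $g$, $h$ and $m(g,h)$ lie in $G'$, and \eqref{eq:associative}
  holds for $\lambda^{s(h)}$-almost all $k$. Then $U_{h}U_{g}=U_{m(g,h)}$,
  which proves iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groupoid}]
  We first construct a continuous multiplication. As $\nu^{(2)}$ has full
  support, Lemma \ref{lem:regular} shows that $\Delta$ maps $C_{0}(G)$ into
  $C_{b}(G^{(2)})$, and that the formula in iii) holds at every point for
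  the continuous representative. The homomorphism $f \mapsto
  \Delta(f)(g,h)$ is never zero, because $U_{h}U_{g}$ is an isometry on a
  non-zero space. So it is evaluation at a point $gh \in G$, and $(g,h)
  \mapsto gh$ is continuous. This map equals $m$ almost everywhere. By
  continuity, it satisfies \eqref{eq:range-source} and
  \eqref{eq:associative} everywhere.

  The continuous functions $c_{\eta,f}$ and $g \mapsto
  \int\overline{\eta(h)}f(gh)\,d\lambda^{s(g)}(h)$ agree almost everywhere,
  hence everywhere. Thus $(U_{g}f)(h)=f(gh)$ for every $g$, and
  $U_{gh}=U_{h}U_{g}$. By \eqref{eq:haar}, the left translation $G^{s(g)}
  \to G^{r(g)}$, $h \mapsto gh$, carries $\lambda^{s(g)}$ to
  $\lambda^{r(g)}$. Symmetrically, right translations preserve the family
  $(\lambda_{z})_{z}$. They give isometries $V_{h} \colon L^{2}(G_{s(h)})
  \to L^{2}(G_{r(h)})$, $(V_{h}f)(g)=f(gh)$, which satisfy
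  $V_{gh}=V_{g}V_{h}$ and whose coefficients span a dense subspace of
  $C_{0}(G)$.

  Next we show that translations are bijective. If $gh=gh'$, then
  $s(h)=s(h')$ and $V_{g}V_{h}=V_{g}V_{h'}$. Hence $V_{h}=V_{h'}$, and
  $h=h'$ because the coefficients of $V$ separate points. For
  surjectivity, fix $g$ and $\eta,f \in C_{c}(G)$. Approximating $U_{g}f$
  in $\cH_{s(g)}$ by elements $f' \in C_{c}(G)$, we see that
  \begin{align*}
    h \mapsto c_{\eta,f}(gh)=\langle\eta|U_{h}U_{g}f\rangle
  \end{align*}
  is a uniform limit on $G^{s(g)}$ of functions $c_{\eta,f'}$. So it
  vanishes at infinity, and by Lemma \ref{lem:regular} i) the left
  translation by $g$ is proper. Its image is therefore closed. The image
  carries $\lambda^{r(g)}$, so it is all of $G^{r(g)}$. By symmetry, the
  right translations $G_{r(h)} \to G_{s(h)}$ are bijective as well.

  Units and inverses now exist. Given $z \in Z$, choose $g \in G_{z}$ and
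  $e_{z} \in G^{z}$ with $ge_{z}=g$. Then $s(e_{z})=z$. For $h \in G^{z}$,
  cancelling $g$ in $g(e_{z}h)=gh$ gives $e_{z}h=h$. In particular
  $e_{z}e_{z}=e_{z}$. For $k \in G_{z}$, cancelling $e_{z}$ in
  $(ke_{z})e_{z}=ke_{z}$ gives $ke_{z}=k$. For any $g \in G$, there is a
  $g^{-1}$ with $gg^{-1}=e_{r(g)}$, and cancelling $g$ in
  $g(g^{-1}g)=ge_{s(g)}$ gives $g^{-1}g=e_{s(g)}$. So $G$ is a groupoid.

  Finally, $U_{e_{z}}=\Id$ and $U_{g^{-1}}=U_{g}^{*}$, so that
  \begin{align*}
    c_{\eta,f}(e_{z})=\int\overline{\eta}f\,d\lambda^{z}, \qquad
    c_{\eta,f}(g^{-1})=\overline{c_{f,\eta}(g)}.
  \end{align*}
  These are continuous in $z$ and in $g$. By Lemma \ref{lem:regular} i),
  the maps $z \mapsto e_{z}$ and $g \mapsto g^{-1}$ are continuous, and the
  first is a homeomorphism onto its image because $r(e_{z})=z$. The
  groupoid structure is unique, since $\Delta$ determines a continuous
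  multiplication.
\end{proof}

\end{document}
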